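\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\pvi}{P$_{\rm VI}$}
\newcommand{\kp}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\bmu}{\bar\mu}
\newcommand{\cF}{\mathcal F}

\begin{document}
\begin{center}
{\large\bf On the second-degree members of the Miura Chain\\
of the Sixth Painlev\'e Equation}
\vspace{.5cm}

Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\centerline{\bf Abstract}
\vspace{.2cm}
The Miura chain of Nijhoff, Joshi and Hone links the sixth Painlev\'e
equation (\pvi) to one second-order second-degree equation. We determine,
for all values of the parameters, every second-degree equation that is
linked to \pvi\ by an invertible rational transformation, provided that
the transformation is not indeterminate along a solution. Apart from
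quadratic point transformations, there are exactly five types modulo
B\"acklund and M\"obius transformations. All five are given explicitly,
and one of them carries a fifth parameter, a point on a plane cubic.
The proof uses no ansatz. It rests on a formula for the degree of the
transformed equation in terms of a pencil of curves on Okamoto's surface.
The formula also bounds the transformations that lead to equations of any
given higher degree.

\section{Introduction}

The Painlev\'e transcendents are defined by ordinary differential
equations (ODEs) that are linear in the second derivative. In applications
they often appear through equations that are quadratic in it, called
equations of {\em second degree}. Our subject is the set of such equations
attached to
\begin{align*}
w''={}&\frac12\Bigl(\frac1w+\frac1{w-1}+\frac1{w-t}\Bigr)w'^2
-\Bigl(\frac1t+\frac1{t-1}+\frac1{w-t}\Bigr)w'\\
&+\frac{w(w-1)(w-t)}{2t^2(t-1)^2}\Bigl(\kp_\infty^2-\kp_0^2\frac t{w^2}
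+\kp_1^2\frac{t-1}{(w-1)^2}+(1-\kp_t^2)\frac{t(t-1)}{(w-t)^2}\Bigr).
\tag{\pvi}
\end{align*}
Nijhoff, Joshi and Hone \cite{NJH} obtained one of them, their
{\em modified} \pvi, from the lattice KdV family. They joined it to \pvi\
by an invertible Miura transformation, and left open its relation to the
second-degree equations found earlier.

Such equations go back to Chazy \cite{Chazy}. A partial classification was
made by Bureau \cite{Bureau}, and the binomial class $u''^2=R(t,u,u')$ was
settled by Cosgrove and Scoufis \cite{CS}; see \cite[\S4.3]{Conte}. The
closest result to ours is in Cosgrove's study \cite{Cos} of the polynomial
class, which contains just two second-degree versions of \pvi, both in
Chazy's lists. One is the $\sg$-form of \cite{JM,Oka}, and the other is
equivalent to the equation of Fokas and Yortsos \cite{FY}. Further examples
were constructed in \cite{FA,SM,MS} by prescribing the shape of the
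transformation. Each of these approaches restricts either the equation or
the transformation in advance. To our knowledge it was not known whether
the possible types are even finite in number.

Here we allow any rational function $u$ of $w$ and $w'$ as the new variable.
In terms of the canonical variables $q=w$, $p$ and the $\sg$-function,
the second-degree part of the Miura chain turns out to be
\[
\mbox{\pvi}\quad\longleftrightarrow\quad
u\ =\ qp,\qquad \sg',\qquad p,\qquad \sg,\qquad
\frac{d}{dt}\log(\sg-\sg_0),
\]
where $\sg_0$ is a singular solution of the $\sg$-form that is linear in
$t$. The first and fourth entries give Chazy's two equations, and the
modified \pvi\ belongs to the first. The second and third equations follow
by straightforward elimination, and we claim no novelty for them. We have
not met the fifth in the literature, although we have not compared it with
every entry of \cite{Bureau,SM,MS}. The main result is that the list is
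complete. The only hypothesis is that $u$ does not become $0/0$ identically
along a solution. This is automatic for generic parameters if the
coefficients of $u$ are algebraic in $t$.

We work on the space of initial conditions \cite{Oka79}, with the Weyl group
action described by Sakai \cite{Sakai}. That the Painlev\'e flow has a
logarithmic polar part along the boundary of this space is a point of view
due to Saito, Takebe and Terajima \cite{STT}. We follow this polar part
through the resolution of an arbitrary pencil, and so turn the
classification into a small Diophantine problem.

The theorems and the five equations are stated in \S2 and proved in \S3.
In \S4 we locate the equation of \cite{NJH} in the list and show that our
hypothesis cannot be dropped.

\section{The Second-Degree Miura Chain}

\subsection{Painlev\'e VI System}
Throughout, $T=t(t-1)$, the $\kp_i$ are arbitrary complex numbers, and
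\[
2\rho+\kp_0+\kp_1+\kp_t+\kp_\infty=1,\qquad \gamma=\rho(\rho+\kp_\infty).
\]
Then \pvi\ is the system $q'=H_p$, $p'=-H_q$ for $q=w$, where
\begin{align}
TH&=q(q-1)(q-t)p^2-Gp+\gamma(q-t),\label{H}\\
G&=\kp_0(q-1)(q-t)+\kp_1q(q-t)+(\kp_t-1)q(q-1)
=:G_2q^2-G_1q+\kp_0t.\nonumber
\end{align}
Put $b_{1,2}=(\kp_0\pm\kp_1)/2$, $b_{3,4}=(\kp_t-1\pm\kp_\infty)/2$,
$\beta=b_1b_2b_3b_4$ and
\[
\sg=TH+(b_1b_3+b_1b_4+b_3b_4)t-\tfrac12\sum_{j<k}b_jb_k,\qquad
\eta=2\sg-(2t-1)\sg'.
\]
Hamilton's equations give
\begin{equation}\label{sp}
\sg'=-(qp-\kp_0)\bigl((q-1)p-\kp_1\bigr)-b_2^2.
\end{equation}
By \cite{Oka}, $q$ and $p$ are rational in $t,\sg,\sg',\sg''$, and $\sg$
satisfies the $\sg$-form
\begin{equation}\label{sform}
(T\sg'')^2=\Psi(\sg',\eta),\qquad
\Psi(\xi,\eta)=\frac{\Pi(\xi)-(\xi\eta+\beta)^2}{\xi},\qquad
\Pi(\xi)=\prod_{k=1}^4(\xi+b_k^2).
\end{equation}
Here $\Psi$ is a cubic polynomial with constant coefficients and leading
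part $\xi^3-\xi\eta^2$. Each point $(\xi_0,\eta_0)\in\mathbb C^2$ of the
cubic curve $\Psi=0$ gives a linear solution of (\ref{sform}),
\begin{equation}\label{s0}
\sg_0=\xi_0(t-\tfrac12)+\tfrac12\eta_0 .
\end{equation}

\subsection{Classification}
Let $K\supset\mathbb C(t)$ be an algebraically closed differential field
with constants $\mathbb C$. For example, $K$ may be the algebraic closure
of a differential field of meromorphic functions of $t$. Hamilton's
equations make $\cF=K(q,p)$ a differential field.

We call $u\in\cF$ a {\em Miura transformation} if it is invertible, that
is, $K(u,u',u'')=\cF$. Then $u$ satisfies an irreducible second-order
algebraic ODE, whose degree in $u''$ is
\[
d=[\cF:K(u,u')].
\]
We call $d$ the {\em degree} of $u$. We call $u$ {\em admissible} if none
of its points of indeterminacy on the space of initial conditions is a
solution of the system. These points have coordinates in $K$, so the
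condition is empty if there is no solution in $K$. For
$K=\overline{\mathbb C(t)}$ this is the case for all parameters outside a
countable union of hyperplanes \cite{LT}.

B\"acklund transformations are the elements of Okamoto's group
$W(D_4^{(1)})\rtimes S_4$. The factor $S_4$ permutes $0,1,t,\infty$ and may
change $t$ by a M\"obius map. Two Miura transformations are {\em equivalent}
if they differ by a B\"acklund transformation, with its change of
parameters, and a M\"obius transformation of $u$ over $K$. Their ODEs then
differ only by M\"obius changes of $u$ and $t$.

\begin{theorem}\label{main}
For all values of the parameters the following hold.
\begin{enumerate}
\item[(i)] A Miura transformation of degree one is equivalent to $q$.
\item[(ii)] An admissible Miura transformation of degree two is equivalent
either to a rational function of $q$ alone, of degree two in $q$, or to
one of
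\[
{\rm I}:\ qp,\qquad {\rm II}:\ \sg',\qquad {\rm III}:\ p,\qquad
{\rm IV}:\ \sg,\qquad {\rm V}:\ \frac{\sg'-\sg_0'}{\sg-\sg_0},
\]
where $\sg_0$ is given by (\ref{s0}) for a smooth point of $\Psi=0$.
\item[(iii)] Each of I--V is an admissible Miura transformation of degree
two. Different types are inequivalent, and type V contains uncountably many
equivalence classes.
\end{enumerate}
\end{theorem}

Part (i) agrees with the Painlev\'e--Gambier classification and is needed
for (ii). In higher degree we obtain the following bound, for which
admissibility is not required.

\begin{theorem}\label{bound}
Give $w$ weight $1$ and $w'$ weight $2$. Every Miura transformation of
degree $d$ is equivalent to a quotient of two polynomials in $K[w,w']$ of
weighted degree at most $8d^4+d$.
\end{theorem}

\subsection{The Five Equations}
Except in type IV we write the equation as a pair
$\mathcal E=\mathcal GM$, $M^2=\mathcal R$. The ODE is
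$\mathcal E^2=\mathcal G^2\mathcal R$, and $M=\mathcal E/\mathcal G$ enters
the inverse transformation. We abbreviate $U=Tu'$.

\begin{itemize}
\item \underline{\sf Type I}, $u=qp$. With
$R=u(u-\kp_0)(u+\rho)(u+\rho+\kp_\infty)$,
\begin{equation}\label{I}
\begin{gathered}
TU'-\tfrac12(t-1)U+2tR_u=\bigl[2(1+t)u-G_1+\tfrac12(t-1)\bigr]M,\\
M^2=U^2+4tR .
\end{gathered}
\end{equation}
The inverse is $q=(M-U)/\bigl(2(u+\rho)(u+\rho+\kp_\infty)\bigr)$.

\item \underline{\sf Type II}, $u=\sg'$. With $\Pi=\Pi(u)$,
\begin{equation}\label{II}
\begin{gathered}
2u^2TU'-uU^2+2\Pi-u\Pi_u=2\bigl[(2t-1)u^2+\beta\bigr]M,\\
M^2=\Pi-uU^2 .
\end{gathered}
\end{equation}
One recovers $\sg$ from $\eta=(M-\beta)/u$.

\item \underline{\sf Type III}, $u=p$. Put
\begin{gather*}
\ell=(1+t)u+G_2,\qquad m=tu^2+G_1u+\gamma,\qquad Y=\ell^2-3m-3U,\\
\Lambda=3(tu^2-\gamma)-2(1+t)u\ell,\qquad
\Lambda_0=(1+t)um-(3t\kp_0+T)u^2 .
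\end{gather*}
Then
\begin{equation}\label{III}
9uTY'+2Y^2-6(\ell^2+\Lambda)Y=2(2\ell^3+3\ell\Lambda+9\Lambda_0)M,
\qquad M^2=Y .
\end{equation}
The inverse is $q=(M+\ell)/(3u)$.

\item \underline{\sf Type IV}, $u=\sg$. The equation is (\ref{sform}).

\item \underline{\sf Type V}, $u=z'/z$ with $z=\sg-\sg_0$. Put
$v=2-(2t-1)u$ and $W=T(u'+u^2)$. Define polynomials $\Psi_j$ in $u$ by
\begin{equation}\label{exp}
\Psi(\xi_0+uz,\eta_0+vz)=\Psi(\xi_0,\eta_0)+\Psi_1z+\Psi_2z^2+\Psi_3z^3 .
\end{equation}
In particular $\deg\Psi_1\le1$ and
$\Psi_3=-4u(tu-1)\bigl((t-1)u-1\bigr)$. With a dot for
$\partial/\partial u$,
\begin{equation}\label{V}
\begin{gathered}
4T(W'+uW)-2\dot\Psi_2-\Bigl(\frac{\dot\Psi_3}{\Psi_3}
+\frac{\dot\Psi_1}{\Psi_1}\Bigr)(W^2-\Psi_2)
=\Bigl(\frac{\dot\Psi_3}{\Psi_3}-\frac{\dot\Psi_1}{\Psi_1}\Bigr)M,\\
M^2=(W^2-\Psi_2)^2-4\Psi_1\Psi_3 .
\end{gathered}
\end{equation}
One recovers $\sg$ from $z=(W^2-\Psi_2+M)/(2\Psi_3)$.
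\end{itemize}

\section{Derivations}

\subsection{The Surface}\label{surf}
All surfaces are taken over $K$. Let $r=q(q-1)(q-t)p$, so that $Tq'=2r-G$.
The charts $(q,r)$ and $(1/q,r/q^2)$ define the Hirzebruch surface
$\mathbb F_2$, with fibre class $F$ and negative section $S=\{r=\infty\}$.
Near the fibre over $i\in\{0,1,t,\infty\}$ we use the coordinates
\[
(Q,x)=(q-i,\,(q-i)p)\quad(i\ne\infty),\qquad
(Q,x)=(1/q,\,-qp-\rho)\quad(i=\infty).
\]
In all four cases Hamilton's equations take the form
\begin{equation}\label{loc}
Q'=c\,(2x-\kp_i)+QA,\qquad x'=c\,\frac{x(x-\kp_i)}{Q}+QB.
\end{equation}
Here $Tc=t,\,1-t,\,T,\,1$ respectively, and $A,B\in K[Q,x]$ have degrees at
most $1$ and $2$ in $x$.

On each of the four fibres, blow up the point $x=0$ and then the point
$x=\kp_i$ of the strict transform of the fibre. The result is Okamoto's
surface $X$. Let $E_i^+,E_i^-$ be the total transforms of the two
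exceptional curves, and $D_i=F-E_i^+-E_i^-$ the strict transform of the
fibre. The classes $S,F,E_i^\pm$ form a basis of ${\rm Pic}\,X$, and their
only nonzero products are $S^2=-2$, $S\cdot F=1$, $(E_i^\pm)^2=-1$. Put
\[
D=S+\sum D_i,\qquad \delta=-K_X=2S+\sum D_i,\qquad Z=\delta+D_t+2E_t^- .
\]
We use two standard facts \cite{Oka79,Oka,Sakai}.
\begin{enumerate}
\item[(F1)] The derivation of $\cF$ is regular on $X\setminus D$, the space
of initial conditions.
\item[(F2)] Attach the roots $\alpha_i=E_i^+-E_i^-$ and
$\alpha=S+2F-\sum E_i^+$ to the parameters $\kp_i$ and $\rho$. The
corresponding generator of $W(D_4^{(1)})$ is the identity if its parameter
vanishes. Otherwise it is an isomorphism onto the surface with the
transformed parameters, acting on ${\rm Pic}$ as the reflection in its root.
The group $S_4$ acts by isomorphisms that permute the index $i$.
\end{enumerate}

We shall need the following polar divisors:
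\begin{equation}\label{poles}
\begin{aligned}
(q)_\infty&=D_\infty+E_\infty^++E_\infty^-, &
(qp)_\infty&=S+\textstyle\sum_{i=1,t}(D_i+E_i^-),\\
(\sg')_\infty&=Z-D_\infty, &
(p)_\infty&=S+\textstyle\sum_{i=0,1,t}(D_i+E_i^-),\\
(\sg)_\infty&=\delta+E_t^- .
\end{aligned}
\end{equation}
To check them, note that $x/Q$ is regular on the exceptional curves over
$i$ away from $D_i\cup E_i^-$. The curve $E_i^-\setminus D$ is the line
$y=0$ in the chart $x=\kp_i-\zeta y$, $Q=xy$. For $\sg'$ use (\ref{sp}). For
$\sg$, observe that $TH$ is a polynomial in $Q,x$ plus a nonzero multiple of
$x(x-\kp_i)/Q$ if $i\ne t$, and of $x(x-\kp_t+1)/Q$ if $i=t$. In particular,
$y\sg$ and $y^2\sg'$ are units along $E_t^-\setminus D$.

\subsection{The Degree Formula}
Consider a smooth surface with function field $\cF$ and an effective
divisor $\Delta$ on it. Assume that the derivation becomes regular when it
is multiplied by a local equation of $\Delta$. We distinguish three types of
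point, where $x,y$ now denote suitable formal local coordinates.
\begin{itemize}
\item[(R)] $\Delta=\{y^k=0\}$ with $k\ge0$, while $y^kx'$ is a unit and
$y^ky'\in(y)$.
\item[(N)] $\Delta=\{x^jy^k=0\}$ with $j+k\ge1$, while $x^jy^kx'=xA$ and
$x^jy^ky'=yB$ for units $A,B$ such that $A(0)/B(0)$ is a negative rational
number.
\item[(I)] The point is not on $\Delta$, and the derivation preserves its
maximal ideal.
\end{itemize}
The points of type (I) on $X\setminus D$ are exactly the solutions in $K$.

Any point off $\Delta$ that is not of type (I) is of type (R) with $k=0$.
Indeed, choose coordinates $x,y_0$ with $x'$ a unit, and let $\partial$ be
the derivation divided by $x'$. Then
$y=\sum_{n\ge0}(-x)^n\partial^ny_0/n!$ satisfies $y'=0$.

\begin{lemma}\label{bdry}
Take $\Delta=D$ on $X$. The four nodes $S\cap D_i$ are of type (N), and all
other points of $D$ are of type (R).
\end{lemma}
\begin{proof}
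At a point $q=q_0$ of $S$ other than a node, $r'$ is quadratic in $r$ with
regular coefficients. For $y=1/r$, therefore, $y'$ is regular, and
$y(q-q_0)'$ is a unit.

At a node put $y=1/x$ in (\ref{loc}). Then
\[
Qy\,Q'=Q\bigl(2c-c\kp_iy+QyA\bigr),\qquad
Qy\,y'=-y\bigl(c-c\kp_iy+Q^2y^2B\bigr),
\]
so the ratio in (N) is $-2$.

A neighbourhood of $D_i\setminus S$ has coordinates $(x,y)$ with
$Q=x(x-\kp_i)y$ and $D_i=\{y=0\}$, also when $\kp_i=0$. There (\ref{loc})
gives
\[
yx'=c+yQB,\qquad y'=y\bigl(A-(2x-\kp_i)yB\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{blow}
Blow up a point of one of the three types, with exceptional curve $E$.
Replace $\Delta$ by its pull-back, and add $E$ if the centre is of type (R).
Then every point of $E$ is again of one of the three types. If the centre is
of type (R), all points of $E$ are of type (R), except for one of type (N)
on the strict transform of $y=0$. If the centre is of type (N), all are of
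type (R), except for two of type (N) on the strict transforms of the axes.
\end{lemma}
\begin{proof}
Put $x_1=x/y$ and $y_1=y/x$. For type (R),
\[
y^{k+1}x_1'=y^kx'-x_1y^ky'
\]
is a unit along $E$, so the first chart consists of points of type (R) with
exponent $k+1$. In the second chart the new local equation of $\Delta$ is
$\phi=xy^k$, and
\[
\phi x'=x\,(y^kx'),\qquad \phi y_1'=y_1\bigl(-y^kx'+O(x)\bigr).
\]
Its origin is of type (N), with ratio $-1$.

For type (N), with $\phi=x^jy^k=x^{j+k}y_1^k$, we have $\phi x'=xA$ and
$\phi y_1'=y_1(B-A)$. The number $A(0)/(B(0)-A(0))$ is again negative and
rational. So the point $y_1=0$ is of type (N), and the other points of the
chart are of type (R) with exponent $j+k$. The other chart is symmetric.
In both cases, recentring the coordinate along $E$ by an element of $K$
changes these expressions only by terms that vanish on $E$.

For type (I), $x_1'=(x'-x_1y')/y$ is regular, and so is $y_1'$. Thus the
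derivation is regular along $E$.
\end{proof}

Now let $u$ be a Miura transformation of degree $d$. By Stein factorisation
$u=R(\tilde u)$, where $R$ is a rational function over $K$ and $\tilde u$
has irreducible general fibre. Clearly $\tilde u$ is a Miura transformation
with the same points of indeterminacy. Since
$K(\tilde u,\tilde u')=K(\tilde u,u')$, we have
\begin{equation}\label{stein}
d(u)=\deg R\cdot d(\tilde u).
\end{equation}
Until further notice we assume that $u$ itself has irreducible general
fibre.

Let $C\in{\rm Pic}\,X$ be the class of the pencil $u={\rm const}$. It is
nef. Let $m_j\ge1$ be the multiplicities of its base points, including the
infinitely near ones. By the two lemmas each base point has a type. Let
$\Gamma$ be the generic fibre of the resolved pencil, taken over
$\overline{K(u)}$, and let $g$ be its genus. Write
\[
s=C\cdot S,\quad d_i=C\cdot D_i,\quad n=C\cdot D=s+\sum d_i,\quad
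L=C\cdot\delta=n+s .
\]
From $\Gamma^2=0$ and adjunction,
\begin{equation}\label{adj}
C^2=\sum m_j^2,\qquad 2g-2+L=\sum m_j .
\end{equation}

\begin{prop}\label{deg}
We have $n\ge1$ and
\begin{equation}\label{degf}
d=C\cdot D+\sum_{j\ {\rm of\ type\ (R)}}m_j,\qquad g\le(d-1)^2 .
\end{equation}
\end{prop}
\begin{proof}
Work on the surface that resolves the pencil, with the divisor $\Delta$ of
Lemma \ref{blow}. Take a component of $\Delta$, of multiplicity $k\ge1$, on
which $u$ is not constant. Its general point is of type (R), and there $u$
is regular and $u_x$ is a unit. Hence
$y^ku'\equiv u_x\,y^kx'\pmod y$, so $u'$ has a pole of order exactly $k$.
Since $y^ky'\in(y)$, the pole of $u''$ has order at most $2k$. Off $\Delta$,
both $u'$ and $u''$ are regular wherever $u$ is.

The polar divisor of $u'$ on $\Gamma$ is therefore $\Delta|_\Gamma$, and
$d=\Delta\cdot\Gamma$. Now $\Delta$ is the pull-back of $D$ plus the total
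transforms of the exceptional curves with centres of type (R). This proves
the formula for $d$.

The polar divisor of $u''$ on $\Gamma$ is at most twice that of $u'$. So the
minimal equation of $u''$ is $u''^d+\sum_k c_k(u')u''^{\,d-k}=0$, where $c_k$
is a polynomial of degree at most $2k$. (For $d=2$ this is the classical
necessary form quoted in \cite[\S4.3]{Conte}.) Its Newton polygon lies in
the triangle with vertices $(0,0)$, $(2d,0)$, $(0,d)$. The triangle has
$(d-1)^2$ interior lattice points, and by Baker's inequality this number
bounds $g$.

If $n=0$, then $C\cdot\delta=\delta^2=0$, and the Hodge index theorem gives
$C^2\le0$. There are then no base points and $d=0$, which is impossible.
\end{proof}

\subsection{Reduction by B\"acklund Transformations}
Write $C=aS+(2a+s)F-\sum(m_i^+E_i^++m_i^-E_i^-)$. Nefness gives
$a=C\cdot F\ge0$ and $m_i^\pm\ge0$. Put $e_i=C\cdot\alpha_i=m_i^+-m_i^-$.

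If $\kp_i=0$, then $\alpha_i$ is effective. If $\rho=0$, then $\alpha$ is
effective, because the curve $r=0$ passes through all four points $x=0$.
So whenever $C$ is negative on one of the five roots, the corresponding
parameter is nonzero, and (F2) realises the reflection. The reflection in
$\alpha_i$ changes the sign of $e_i$ and fixes $a$. The reflection in
$\alpha$ lowers $a$ if $C\cdot\alpha<0$. After finitely many steps, $C$ is
therefore nonnegative on all five roots. The numbers $s$, $d_i$, $C^2$ are
unchanged.

Using $\delta=2\alpha+\sum\alpha_i$ and $d_i=a-m_i^+-m_i^-$, and expanding
$C^2$, we find for such a reduced class
\begin{equation}\label{dio}
\begin{gathered}
2aL=2C^2+\sum(d_i^2+e_i^2),\\
e_i\ge0,\qquad \sum e_i\le L,\qquad
m_i^-=\tfrac12(a-d_i-e_i)\in\mathbb Z_{\ge0}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{bound}]
Proposition \ref{deg} gives $s\le d$ and $1\le L\le2d$. By (\ref{adj}),
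$\sum m_j\le2d(d-1)$, so $C^2\le4d^2(d-1)^2$. Then (\ref{dio}) gives
$a\le C^2+L\le4d^4$. The sections of $C$ are polynomials in $q,r$ of
weighted degree at most $2a+s\le8d^4+d$, where $r=(Tw'+G)/2$ has weight $2$.
The case of a reducible general fibre follows from (\ref{stein}).
\end{proof}

\subsection{Completeness of the List}
We prove parts (i) and (ii) of Theorem \ref{main} in three steps.

\medskip\noindent{\em Step 1: the base points.}
If $d=1$, then $n=1$ and $g=0$, so $\sum m_j=L-2\le0$. Hence there are no
base points, $s=1$ and $C^2=0$.

Let $d=2$ and let $u$ be admissible. No base point on $X$ is of type (I),
so by Lemma \ref{blow} no infinitely near one is either. Formula
(\ref{degf}) leaves three cases.
\begin{enumerate}
\item[(a)] $n=2$, without base points. Then $2g-2+L=0$ and $L\ge2$, so
$g=0$, $s=0$, $\sum d_i=2$ and $C^2=0$.
\item[(b)] $n=2$, with base points, all of type (N). A base point on $X$ is
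a node $S\cap D_i$. Hence $s=d_i=1$, and the general member is smooth there
and transversal to both curves. It passes through no other node, and it
misses the two points of type (N) on the exceptional curve. So this is the
only base point, and $C^2=1$, $g=0$.
\item[(c)] $n=1$, with exactly one base point of type (R), of multiplicity
one. As $n=1$, no node is a base point. So there is exactly one base point
$P$ on $X$, it is the one of type (R), and all $m_j$ equal $1$. Since
$L\le2$ and $g\le1$, (\ref{adj}) forces $g=1$ and $C^2=L\in\{1,2\}$.
\end{enumerate}

\medskip\noindent{\em Step 2: the classes.}
Up to $S_4$, Step 1 gives the left half of the following table, with the
indices in the order $0,1,t,\infty$. Row 1 is the case $d=1$.
\[
\begin{array}{c|ccccc|cc|l}
&s&(d_i)&C^2&L&g&(e_i)&a&\mbox{sections of }C\\ \hline
1&1&0,0,0,0&0&2&0&0,0,0,0&0&1,\ q\\
2&0&1,0,0,1&0&2&0&0,1,1,0&1&1,\ qp\\
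3&0&0,0,0,2&0&2&0&0,0,2,0&2&1,\ \sg'\\
4&1&0,0,0,1&1&3&0&1,1,1,0&1&1,\ p,\ qp\\
5&0&0,0,1,0&1&1&1&0,0,1,0&2&1,\ \sg\\
6&1&0,0,0,0&2&2&1&0,0,2,0&2&1,\ \sg,\ \sg'
\end{array}
\]
The entries $(e_i)$ and $a$ are forced by (\ref{dio}), again up to $S_4$.
\begin{itemize}
\item In rows 1, 3 and 6 every $e_i$ has the parity of $a$. As
$\sum e_i\le2$, the number $a$ is even and $(e_i)$ is zero or a permutation
of $(2,0,0,0)$. The equation is $4a=\sum e_i^2$ in row 1 and
$4a=4+\sum e_i^2$ in rows 3 and 6. In row 3, $e_\infty=2$ would give
$m_\infty^-=-1$.
\item In row 2, parity allows $(1,0,0,1)$ with $a$ even and $(0,1,1,0)$
with $a$ odd. Both give $4a=4$, so only the second occurs.
\item In row 4 the equation is $6a=3+\sum e_i^2$. Odd $a$ forces the entry
shown. Even $a$ forces $\sum e_i^2\in\{1,5,9\}$, hence $a=2$ and
$e_\infty=3$, which gives $m_\infty^-=-1$.
\item In row 5, odd $a$ would need three odd $e_i$. So $e_t=1$ and $a=2$.
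\end{itemize}
Comparison with (\ref{poles}) shows that in rows 1--5, $C$ is the class of
the polar divisor of $q$, $qp$, $\sg'$, $p$, $\sg$ respectively. In row 6
it is the class of $Z$.

In each row the general member of the pencil is smooth and $C^2>2g-2$. As
$H^1(X,\mathcal O)=0$, Riemann--Roch on that member gives
$h^0(C)=C^2+2-g$. Thus the functions in the last column form a basis.

\medskip\noindent{\em Step 3: the pencils.}
In rows 1, 2, 3 and 5 the pencil is the complete linear system. So $u$ is a
M\"obius transform of $q$, $qp$, $\sg'$ or $\sg$.

In row 4 the pencil consists of the members through $S\cap D_\infty$. In
the coordinates $Q=1/q$, $y=1/(qp)$ at this node, the three sections are
represented by $y,Q,1$. So the pencil is spanned by $1$ and $p$.

In row 6 the base points are $P$ and one infinitely near point of type (N).
We have $C\cdot D_i=C\cdot E_t^-=0$, so the general member meets $Z$ only on
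$S$. If $P$ were on $S$, Lemma \ref{blow} would make the general member
tangent to $S$, contrary to $s=1$. Thus $P\notin Z$, and the pencil does not
contain the section $1$. After a M\"obius transformation,
\[
u=\frac{\sg'-\lambda}{z},\qquad z=\sg-\mu,\qquad \lambda,\mu\in K .
\]
On $\Gamma$ the function $z$ vanishes only at $P$, and there to order
$C^2=2$. The function $u'$ has degree two and a pole on $S$, so it has at
most a simple pole at $P$. Differentiating $\sg'=\lambda+uz$ gives
\[
\sg''=\lambda'+u(\lambda-\mu')+(u'+u^2)z .
\]
Evaluate this on $\Gamma$ at $P$. The last term vanishes,
$\sg''(P)$ lies in $K$, and $u$ is transcendental over $K$. Hence
$\lambda=\mu'$ and $\sg''(P)=\mu''$.

Since $\cF=K(u,z,\sg'')$, equation (\ref{sform}) presents $\Gamma$ as the
curve
\[
(T\sg'')^2=\Psi\bigl(\mu'+uz,\ 2\mu-(2t-1)\mu'+vz\bigr),
\qquad v=2-(2t-1)u .
\]
There is only one point over $z=0$, so the right side vanishes at $z=0$.
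Therefore $\mu''=\sg''(P)=0$, and $\mu$ is one of the functions (\ref{s0}).
The root $z=0$ is simple because $g=1$. This says that $\Psi_1\ne0$, that is,
$(\xi_0,\eta_0)$ is a smooth point of the cubic. So $u$ is of type V.

Finally, suppose that the general fibre of $u$ is reducible and $d\le2$.
Then (\ref{stein}) gives $\deg R=2$ and $d(\tilde u)=1$, so $\tilde u$ is
equivalent to $q$. This proves (i) and (ii).\qed

\subsection{The Equations and the Converse}
{\em Type I.} Put $A=(u+\rho)(u+\rho+\kp_\infty)$ and $B=u(u-\kp_0)$. Then
\[
TH=qA+tB/q-(1+t)u^2+G_1u-\gamma t,
\]
and $(\log q,u)$ are canonical variables. Hence $U=-qA+tB/q$. For
$M=qA+tB/q$ we get $M^2=U^2+4tAB$, and one more differentiation gives
\[
TU'=\tfrac12(t-1)(M+U)-2t(AB)_u+\bigl(2(1+t)u-G_1\bigr)M .
\]
This is (\ref{I}).

{\em Type II.} Since $\eta'=-(2t-1)\sg''$, the derivative of (\ref{sform}) is
\begin{equation}\label{third}
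2T(T\sg'')'=\Psi_\xi-(2t-1)\Psi_\eta .
\end{equation}
For $M=u\eta+\beta$ we have $M^2=\Pi-uU^2$, $\Psi_\eta=-2M$ and
$u^2\Psi_\xi=u\Pi_u-2M(M-\beta)-uU^2$. Substitution in (\ref{third}) gives
(\ref{II}).

{\em Type III.} With $x=qp$, Hamilton's equations are
\[
U=-3x^2+2\ell x-m,\qquad uTx'=-x(x^2-G_2x+\gamma)+tu^2(x-\kp_0).
\]
For $M=3x-\ell$ they give $M^2=Y$ and
\begin{align*}
9uTM'&=9(-3x^3+3\ell x^2+\Lambda x+\Lambda_0)\\
&=-M^3+3(\ell^2+\Lambda)M+2\ell^3+3\ell\Lambda+9\Lambda_0 .
\end{align*}
Multiplication by $2M$ gives (\ref{III}). The coefficient of $u^3$ in
$2\ell^3+3\ell\Lambda+9\Lambda_0$ is $-2(t+1)(2t-1)(t-2)$, which is nonzero.

{\em Type V.} Here $\sg'=\xi_0+uz$, $\eta=\eta_0+vz$ and $T\sg''=Wz$. So
(\ref{sform}) and (\ref{third}) read
\[
W^2=\Psi_3z+\Psi_2+\Psi_1/z,\qquad
2T(W'+uW)=\dot\Psi_3z+\dot\Psi_2+\dot\Psi_1/z .
\]
With $M=\Psi_3z-\Psi_1/z$ these give (\ref{V}). We have $\Psi_1\ne0$ by
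smoothness, and $\Psi_3/\Psi_1$ is not constant in $u$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
In these four cases the inverse formulae show that $\cF=K(u,u',M)$. For all
parameters, $\mathcal G\ne0$ and $\mathcal R$ is not a square as a polynomial
in $u'$. Hence $u$ is a Miura transformation of degree two. For type IV
this follows from (\ref{sform}), since a cubic polynomial is not a square.

The charts of \S\ref{surf} show that types I--IV have no point of
indeterminacy on $X\setminus D$. For type V, $1/u$ is regular along
$E_t^-\setminus D$, so such a point satisfies $\sg=\sg_0$, $\sg'=\sg_0'$.
If it were a solution, $\sg_0$ would satisfy (\ref{third}). The constants
$\Psi_\xi$ and $\Psi_\eta$ would then both vanish at $(\xi_0,\eta_0)$,
contrary to smoothness. So all five types are admissible.

The number $s$ and the unordered list of the $d_i$ are invariants of
equivalence, and they separate types I--IV. The curve $\Gamma$ of type V is
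$(T\sg'')^2=\Psi_1z+\Psi_2z^2+\Psi_3z^3$. It has genus one, because
$\Psi_1\Psi_3$ is not a square in $K[u]$. On it $u'$ has two distinct poles,
at $z=0$ and $z=\infty$. Types I--III have genus zero, and in type IV the
function $u'$ has a single double pole. So type V is distinct from the others.

Lastly, the level sets of type V are the lines through $(\sg_0,\sg_0')$ in
the $(\sg,\sg')$-plane. Different points of the cubic thus give different
subfields $K(u)$. As the B\"acklund group is countable, there are uncountably
many classes.
\end{proof}

\section{Some Special Cases}

\subsection{The Modified Painlev\'e VI Equation}
In this subsection $a,b,c,\bmu,h,k$ are as in \cite{NJH}, with $\bmu\ne0$.
The modified \pvi\ is the equation for $h$ obtained from
\begin{align*}
2tk'&=\frac{a-\bmu k}{1-t}(h-k)-\frac{b-\bmu k}{h-k}(k^2-1),\\
2th'&=\frac{c-\bmu h}{1-t^{-1}}(h-k)-\frac{b-\bmu h}{h-k}(h^2-1).
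\end{align*}
For $w=t(1-k)/(1-h)$ we have $h-k=(1-h)(w-t)/t$, and the system becomes
\begin{align*}
2Th'&=(c-\bmu h)(1-h)(w-t)+\frac{T(b-\bmu h)(1+h)}{w-t},\\
2T\frac{w'}w&=(w-1)(2+b-\bmu-2\bmu h)
+(w-t)\Bigl(c-b-2+2\bmu+\frac{a-\bmu}{w}\Bigr).
\end{align*}
These are Hamilton's equations for (\ref{H}), with $q=w$ and
\begin{gather*}
\bmu h=b-2(q-t)p,\\
2\kp_0=a-\bmu,\quad 2\kp_1=2+b-a-c-\bmu,\quad
2\kp_t=b+\bmu,\quad 2\kp_\infty=\bmu-c .
\end{gather*}
The element $(q,p,t)\mapsto(1-q/t,\,-tp,\,1-1/t)$ of $S_4$ turns $qp$ into
$(q-t)p$. Thus the modified \pvi\ is (\ref{I}) in the independent variable
$1-1/t$, up to an affine change of the unknown. It is a form of the equation
of Chazy and of Fokas and Yortsos, and by Theorem \ref{main}(iii) it is not
equivalent to the $\sg$-form.

\subsection{Transcendental Coefficients}
Admissibility cannot be omitted from Theorem \ref{main}(ii). Suppose that $K$
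contains a solution $P=(q_0,p_0)$ whose $\sg$-function $\sg_0$ has
$\sg_0''\ne0$. Define $z$, $u$, $W$ and the $\Psi_j$ as for type V, now with
$\xi_0=\sg_0'$ and $\eta_0=2\sg_0-(2t-1)\sg_0'$ in (\ref{exp}). Subtract from
(\ref{sform}) and (\ref{third}) the same equations for $\sg_0$. This gives
\[
W^2z+2T\sg_0''W=\Psi_1+\Psi_2z+\Psi_3z^2,\qquad
2T(W'+uW)=\dot\Psi_2+\dot\Psi_3z .
\]
So $u$ is a Miura transformation of degree at most two. By (\ref{sp}), the
Jacobian of $(\sg',\sg)$ with respect to $(q,p)$ is $T\sg''$. It does not
vanish at $P$, so $P$ is a point of indeterminacy of $u$. Transformations of
degree one have no such points, and hence $d=2$. We obtain a second-degree
equation outside the list, with a sixth Painlev\'e transcendent in its
coefficients.

Proposition \ref{deg} and Theorem \ref{bound} apply to such transformations
as well, but we have not classified them. Nor have we treated the difference
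equations in the chain of \cite{NJH}.

\end{document}
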